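\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{A Short Proof of the Lower Bound on Tree Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tree cover approximates a finite metric by $k$ dominating trees, and each pair of points may use the tree that suits it best. Chen, Huang, Tan, and Xu proved that for $k\ge3$ some $n$-point metrics force distortion $\Omega_k(n^{1/(k-1)^2})$. Their proof uses equivariant topology and two theorems on fractional matchings in hypergraphs.

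We give a short proof whose only outside ingredient is Brouwer's fixed point theorem. The hard instance is a grid on a flat torus. The argument also gives the stronger and explicit bound $\lfloor n^{1/(k^2-3k+4)}\rfloor-1$.
\end{abstract}

\section{Introduction}

Let $(X,d_X)$ be a metric space with $n$ points. Edge-weighted trees $T_1,\ldots,T_k$, each with vertex set $X$, form a \emph{tree cover} of \emph{size} $k$ and \emph{distortion} $\alpha$ if
\begin{itemize}
\item each tree is \emph{dominating}, meaning that $d_{T_i}(a,b)\ge d_X(a,b)$ for all $a,b\in X$; and
\item $\min_i d_{T_i}(a,b)\le\alpha\cdot d_X(a,b)$ for all $a,b\in X$.
\end{itemize}

A single tree needs distortion $\Omega(n)$ on the $n$-cycle~\cite{RR98}. With $k$ trees, Bartal, Fandina, and Neiman~\cite{BFN22} achieved distortion $\widetilde O(n^{1/k})$ on every metric. The first polynomial lower bound for every fixed $k$ was $\Omega_k(n^{1/2^{k-1}})$, due to Chen, Tan, and Xu~\cite{CTX26a}. Chen, Huang, Tan, and Xu~\cite{CHTX26} then proved $\Omega_k(n^{1/(k-1)^2})$ for $k\ge3$. This exponent has the right order: Petruschka, Petruschka, and Tzalik~\cite{PPT26} obtained the upper bound $n^{O(1/k^2)}\log n$, and $O(n^{1/4}\log^{3/4}n)$ for $k=3$.

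To our knowledge, the proof in~\cite{CHTX26} is the only earlier proof of that lower bound. It needs an equivariant triangulation of a cone, Dold's theorem, a bound on fractional matchings, and a classification of the hypergraphs that attain this bound. This suggests a question:
\begin{center}
\emph{Does the lower bound have a direct proof, on a familiar metric?}
\end{center}

\subsection{Our Results}

We give such a proof, and it yields somewhat more.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $D=k^2-3k+4$. For every integer $n\ge2^D$, there is an $n$-point metric space on which every tree cover of size $k$ has distortion at least $\lfloor n^{1/D}\rfloor-1$.
\end{theorem}

Since $D=(k-1)^2-(k-3)$, this implies the bound $\Omega_k(n^{1/(k-1)^2})$ of~\cite[Theorem~1.1]{CHTX26} for every $k\ge3$, with a larger exponent when $k\ge4$. It also recovers the bound of~\cite{CTX26a} for $k\ge2$, and its exponent exceeds both earlier ones when $k\ge5$.

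\subsection{Related Work}

\paragraph{Euclidean metrics.}
Chervonenkis and Kupavskii~\cite{CK26} and Chen, Tan, and Xu~\cite{CTX26b} showed that constant distortion in $\R^d$ takes exactly $d$ trees; the latter paper also reports concurrent work of Wang. These lower bounds use covering dimension, to which our topological step is closely related. They do not give the exponent $1/(k-1)^2$. The argument of~\cite{CK26} is qualitative, and the conversion in~\cite[Theorem~16]{CTX26b} raises the distortion to a power that is superexponential in $k$.

\paragraph{Monochromatic components.}
Gy\'arf\'as~\cite{Gya77} proved that every $k$-coloring of the edges of a complete graph has a monochromatic component containing at least a $1/(k-1)$ fraction of the vertices. The standard proof discards one color by passing to a complete bipartite subgraph, which can then be treated by Cauchy--Schwarz, as in Mubayi~\cite{Mub02} and Liu, Morris, and Prince~\cite{LMP09}. Our Lemma~\ref{lem:split} is a weighted form of that argument.

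\subsection{Organization}

Section~\ref{sec:overview} explains the ideas and their sources, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:transfer} reduces the lower bound to a statement about random words. Section~\ref{sec:heavy} proves that statement and deduces Theorem~\ref{thm:main}. The proof does not depend on the overview.

\section{Technical Overview}\label{sec:overview}

\subsection{The Approach of \cite{CHTX26}}

Both~\cite{CTX26a} and~\cite{CHTX26} label points by lifting tree paths, so that nearby points with different labels are far apart in the tree. With $k$ trees, each point gets a word of $k$ labels. The goal is a \emph{witness pair}: two nearby points whose words differ in every coordinate.

In~\cite{CHTX26} the labels lie in $\Z_p$. If there is no witness pair, interpolation turns each point of a cone into a distribution on pairwise agreeing words. A fractional matching bound~\cite{FG91} shows that some label has probability at least $1/(k-1)$. The amounts by which labels exceed this threshold define an equivariant map to a complex of low dimension. Distributions with no excess are treated separately, through F\"uredi's characterization by affine planes~\cite{Fur89}. The resulting map contradicts Dold's theorem.

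We keep three ideas from these papers: labels from lifted trees, witness pairs, and weighting a label by its excess over a threshold. We change the space and the thresholds.

\subsection{From Cones to the Torus: An $n^{1/k^2}$ Lower Bound}

We use a grid on the $D$-dimensional torus, whose case $D=2$ appears in the overview of~\cite{CTX26a}. A tree on the torus lifts to $\R^D$, and the lift labels each point of $\Z^D$ by another point of $\Z^D$ at bounded distance. Since labels are now points of space, they can be averaged, and no equivariance is needed.

Suppose there is no witness pair. Round $x\in\R^D$ to a random neighboring lattice point and read its word. Two independent samples agree in some coordinate, so some label has probability at least $1/k$. Call a label \emph{heavy} if its probability exceeds $1/(k+1)$. Then there are between $1$ and $k^2$ heavy labels. Sending $x$ to a weighted average of them gives a continuous map at bounded distance from the identity, which is onto by Brouwer's theorem. If $D=k^2$, however, its image lies in countably many hyperplanes. This is the classical nerve argument for Lebesgue's covering theorem, and it already gives distortion $\Omega(n^{1/k^2})$.

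\subsection{Refining the Dimension via Unequal Thresholds}

The dimension we need is the largest possible number of heavy labels, so we want high thresholds. A common threshold of $1/(k-1)$ just fails: if the word lists the $k$ lines through a random point of an affine plane of order $k-1$, then every label has probability exactly $1/(k-1)$. This is the exceptional case in~\cite{CHTX26}.

Our observation is that the thresholds need not be equal. Lowering one of them to $1/k$ removes the exceptional case. Another can be raised to $1/2$, because the bipartite argument only needs that coordinate to be nonconstant. Keeping the rest at $1/(k-1)$ leaves at most $(k-1)+(k-2)^2+1=k^2-3k+4$ heavy labels. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\linewidth}{@{}lXX@{}}
\toprule
 & \cite{CHTX26} & This paper\\
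\midrule
Hard instance & triangulated cone over a join of copies of $\Z_p$, with boundary orbits contracted & grid on a flat torus\\
Topological tool & Dold's theorem, equivariant index & Brouwer's theorem\\
Combinatorial tool & theorems of \cite{FG91} and \cite{Fur89} & Lemma~\ref{lem:split}, proved here\\
Equality case & separate construction & none\\
Dimension & $(k-1)^2$ & $k^2-3k+4$\\
\bottomrule
\end{tabularx}
\caption{Ingredients of the two proofs.}\label{tab:compare}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$ and $(t)_+=\max\{t,0\}$. Throughout, $\|\cdot\|$ is the $\ell_\infty$ norm. We use one result without proof.

\begin{theorem}[Brouwer~\cite{Bro11}]\label{thm:brouwer}
Every continuous map from a closed cube in $\R^D$ to itself has a fixed point.
\end{theorem}

\section{Distortion Lower Bounds from Heavy Labels}\label{sec:transfer}

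\begin{definition}[Admissible Sequence]
A \emph{random word} is a random tuple $W=(W_1,\ldots,W_k)$ with finitely many possible values. It is \emph{agreeing} if any two values of positive probability coincide in at least one coordinate. A sequence of integers $m_1,\ldots,m_k\ge2$ is \emph{admissible} if every agreeing random word has a \emph{heavy label}, that is, a pair $(i,z)$ with $\Pr[W_i=z]>1/m_i$.
\end{definition}

\begin{theorem}\label{thm:transfer}
Let $m_1,\ldots,m_k$ be admissible, and let $D=\sum_{i=1}^k(m_i-1)$. For every integer $n\ge2^D$, there is an $n$-point metric space on which every tree cover of size $k$ has distortion at least $\lfloor n^{1/D}\rfloor-1$.
\end{theorem}

Fix $m_1,\ldots,m_k$, $D$, and $n$ as in the theorem for the rest of this section.

\subsection{Construction of the Hard Instance}

Put $r=\lfloor n^{1/D}\rfloor\ge2$. Let $\pi$ be the projection from $\R^D$ to the torus $\T=\R^D/r\Z^D$, which carries the metric
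\[
d(\pi(x),\pi(y))=\min_{t\in r\Z^D}\|x-y-t\|.
\]
The grid $\pi(\Z^D)$ has $r^D\le n$ points. Let $X$ be any $n$-point subset of $\T$ containing this grid, and let $d_X$ be the restriction of $d$ to $X$.

\subsection{Lattice Labels}

A \emph{labeling} is a map $\ell:\Z^D\to\Z^D$ with $\sup_u\|\ell(u)-u\|<\infty$.

\begin{lemma}\label{lem:label}
For every dominating tree $T$ on $X$, there is a labeling $\ell$ such that, whenever $\ell(u)\ne\ell(v)$,
\[
d_T(\pi(u),\pi(v))\ge r-\|u-v\|.
\]
\end{lemma}

\begin{proof}
Root $T$. Working down from the root, we choose a preimage $\phi(a)\in\pi^{-1}(a)$ for each $a\in X$. The choice at the root is arbitrary. For a child $b$ of $a$, let $\phi(b)$ be a preimage of $b$ closest to $\phi(a)$, so that $\|\phi(a)-\phi(b)\|=d_X(a,b)\le d_T(a,b)$. Summing along tree paths gives $\|\phi(a)-\phi(b)\|\le d_T(a,b)$ for all $a,b\in X$.

Define $\ell(u)=u-\phi(\pi(u))$, which lies in $r\Z^D$. This is a labeling because $\phi$ takes finitely many values. If $\ell(u)\ne\ell(v)$, then
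\[
r\le\|\ell(u)-\ell(v)\|\le\|u-v\|+d_T(\pi(u),\pi(v)).\qedhere
\]
\end{proof}

\subsection{A Topologically Forced Pair}

\begin{lemma}\label{lem:witness}
For any labelings $\ell_1,\ldots,\ell_k$, there are $u,v\in\Z^D$ with $\|u-v\|=1$ and $\ell_i(u)\ne\ell_i(v)$ for every $i\in[k]$.
\end{lemma}

\begin{proof}
Suppose not. For $x\in\R^D$, obtain a random point $U_x\in\Z^D$ by rounding the coordinates of $x$ independently and without bias:
\[
\Pr[U_x=u]=\prod_{j=1}^D\bigl(1-|x_j-u_j|\bigr)_+.
\]
Every possible value $u$ of $U_x$ satisfies $\|u-x\|<1$. Two distinct possible values are therefore at distance less than $2$, hence exactly $1$. So the random word $(\ell_1(U_x),\ldots,\ell_k(U_x))$ is agreeing.

For $i\in[k]$ and $z\in\Z^D$, the weight
\[
h_{i,z}(x)=\Bigl(\Pr[\ell_i(U_x)=z]-\frac1{m_i}\Bigr)_+
\]
is positive exactly when $(i,z)$ is a heavy label of this word. By admissibility, at least one weight is positive. For each $i$, at most $m_i-1$ values can have probability above $1/m_i$, so at most $D$ weights are positive in total. Define $F:\R^D\to\R^D$ by
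\[
F(x)=\frac{\sum_{i,z}h_{i,z}(x)\,z}{\sum_{i,z}h_{i,z}(x)}.
\]
As $x$ ranges over a bounded set, only finitely many lattice points occur as values of $U_x$, and their probabilities are continuous in $x$. Hence $F$ is continuous.

\smallskip\noindent\textit{(i) $F$ is not onto.}
Each $F(x)$ lies in the convex hull of at most $D$ points of $\Z^D$. There are countably many such hulls, and each lies in a hyperplane. So the image of $F$ has measure zero.

\smallskip\noindent\textit{(ii) $F$ is onto.}
Let $R=1+\sup_{i,u}\|\ell_i(u)-u\|$. If $h_{i,z}(x)>0$, then $z=\ell_i(u)$ for some $u$ with $\|u-x\|<1$, so $\|z-x\|\le R$. By convexity, $\|F(x)-x\|\le R$ for all $x$. Given $y\in\R^D$, the map $x\mapsto y+x-F(x)$ therefore sends the cube $\{x:\|x-y\|\le R\}$ to itself. By Theorem~\ref{thm:brouwer} it has a fixed point $x$, and then $F(x)=y$.

\smallskip
This contradiction proves the lemma.
\end{proof}

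\subsection{From Labels to Distortion}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $T_1,\ldots,T_k$ be a tree cover of $X$. Take their labelings from Lemma~\ref{lem:label}, and take $u,v$ from Lemma~\ref{lem:witness}. Since $\|u-v\|=1$ and $r\ge2$, we have $d_X(\pi(u),\pi(v))=1$. On the other hand, $d_{T_i}(\pi(u),\pi(v))\ge r-1$ for every $i\in[k]$. So the distortion is at least $r-1$.
\end{proof}

\section{Existence of Heavy Labels}\label{sec:heavy}

It remains to find an admissible sequence with a small sum. For a random word $W$, write $M_i=\max_z\Pr[W_i=z]$.

\begin{lemma}\label{lem:split}
If $W$ is an agreeing random word and $M_k<1$, then $M_1+\cdots+M_{k-1}\ge1$.
\end{lemma}

\begin{proof}
Let $A$ be the event that $W_k$ takes a fixed most likely value. Put $s=\Pr[A]=M_k$ and $t=1-s$; both are positive. Independently draw $Y$ from the distribution of $W$ given $A$, and $Y'$ from the distribution of $W$ given that $A$ fails. Then $Y_k\ne Y'_k$, so $Y$ and $Y'$ coincide in one of the first $k-1$ coordinates. By the union bound, it suffices to show that $\Pr[Y_i=Y'_i]\le M_i$ for each $i<k$.

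Fix $i$, and let $p_z=\Pr[Y_i=z]$ and $q_z=\Pr[Y'_i=z]$. Then $sp_z+tq_z=\Pr[W_i=z]\le M_i$. Since $s+t=1$,
\[
p_zq_z\;\le\;p_zq_z+st\,(p_z-q_z)^2\;=\;(sp_z+tq_z)(tp_z+sq_z)\;\le\;M_i\,(tp_z+sq_z).
\]
Summing over $z$ gives $\Pr[Y_i=Y'_i]\le M_i(t+s)=M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m_1=k$, $m_k=2$, and $m_i=k-1$ for $1<i<k$. An agreeing random word with no heavy label would satisfy
\[
M_k\le\frac12\qquad\text{and}\qquad M_1+\cdots+M_{k-1}\le\frac1k+\frac{k-2}{k-1}<1,
\]
contradicting Lemma~\ref{lem:split}. So the sequence is admissible. Since
\[
\sum_{i=1}^k(m_i-1)=(k-1)+(k-2)^2+1=k^2-3k+4,
\]
Theorem~\ref{thm:transfer} gives the claimed bound.
\end{proof}

\section*{Statement on the Use of AI}

The proof and the text of this paper were produced by Claude, an AI model.

\end{document}
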